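\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{main}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\Ad}{\operatorname{\mathsf{Ad}}}
\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\Nrd}{\operatorname{\mathsf{Nrd}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\PS}{\mathbf{PSim}^+}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\renewcommand{\leq}{\leqslant}
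\renewcommand{\geq}{\geqslant}

\title[Totally decomposable involutions of index at most $2$]
{A short proof of $R$-triviality for totally decomposable
involutions of index at most $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Archita and Becher that, in
characteristic different from $2$, the proper projective similitudes of a
totally decomposable algebra with involution of the first kind and of index
at most $2$ form an $R$-trivial group. Multipliers are written as products
of norms by solving two quadratic equations. As a supplement, we deduce that
the group is stably rational, which answers a question of these authors.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E39, 11E57, 11E81, 14E08, 20G15
\end{abstract}

\maketitle

\section{Introduction}

A connected linear algebraic group over a field $K$ is \emph{$R$-trivial} if,
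over every field extension of $K$, all its rational points are
$R$-equivalent. Stably rational groups have this property
\cite[Prop.~1]{Mer96}. Merkurjev \cite{Mer96} computed $R$-equivalence on the
classical adjoint groups and found that some of them are not $R$-trivial.
It is thus of interest to know which ones are.

Throughout, $K$ has characteristic different from $2$, algebras with
involution are central simple, and involutions are $K$-linear. For a
$K$-algebra with involution $(A,\s)$, we write $\PS(A,\s)$ for the identity
component of its group of projective similitudes. As in \cite{AB26}, we say
that $(A,\s)$ is \emph{totally decomposable} if it is the tensor product of
the adjoint algebra $\Ad(\psi)$ of an odd-dimensional quadratic form $\psi$
and of finitely many quaternion algebras with involution. Our aim is a simpler
proof of the following result of Archita and Becher \cite[Cor.~4.2]{AB26}.

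\begin{main}[Corollary~\ref{C:main}]
If $(A,\s)$ is totally decomposable and $\ind A\leq 2$, then $\PS(A,\s)$ is
$R$-trivial.
\end{main}

The proof in \cite{AB26} begins with Becher's decomposition theorem
\cite{Bec08} and ends with Merkurjev's formula for $R$-equivalence. In
between, multipliers are shown to be products of two norms from quadratic
extensions that make $\s$ hyperbolic. In the essential case, where $\s$ is
orthogonal and $\ind A=2$, this is achieved by splitting $A$ over a function
field, computing the multipliers there with the Subform Theorem and the Witt
indices of Pfister multiples, and descending by Dejaiffe's Theorem
\cite{Dej01}. The factor $\psi$ is removed using theorems of Lewis and
Scharlau.

We keep the beginning, the end, and the goal of finding two norms. We replace
the argument in between, and need neither function fields nor any of the
results just listed for that part. Apart from the factor $\psi$, the
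involution is adjoint to a hermitian or skew-hermitian form
$h=\rho\otimes\la\theta\ra$ over a quaternion algebra, where $\rho$ is a
Pfister form. If $c$ is a multiplier, then $h$ represents both $\theta$ and
$c\theta$. A one-line formula shows that the two representing vectors are
joined by at most two lines along which $h$ takes its values in $K\theta$. On
each line, the equation $h=0$ is therefore a single quadratic equation over
$K$. A root makes $h$ isotropic, hence hyperbolic, and the norms of the roots
multiply to $c$.

Several ingredients are classical. Decomposing a quaternionic form along a
quadratic subfield is the device behind Lewis' exact sequences \cite{Lew82};
see also \cite[Chap.~10]{Scha85}. Taking the norm of a root is the simplest
instance of the argument for Knebusch's norm principle. The statements of
Lemmas~\ref{L:iso} and \ref{L:odd} are known, being consequences of
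\cite{Dej01,Jac40} and of \cite[Prop.~2.3]{AB26} respectively, and we prove
them directly. The second proof ends with Pfister's argument for the absence
of odd torsion in Witt rings.

The proof of the theorem is complete at the end of Section~\ref{S:main}. In
Section~\ref{S:rat} we add that $\PS(A,\s)$ is stably rational, and even
rational when $\deg A$ is a power of $2$. Stable rationality was known for $A$
split or $\s$ symplectic, by \cite[Prop.~7]{Mer96}, and was raised in general
as \cite[Question~4.3]{AB26}.

\section{Multipliers and hermitian forms}

Our references are \cite{Lam05} for quadratic forms and \cite{KMRT98} for
involutions. Forms are nondegenerate unless they arise by restriction to a
subspace. We write $\D(\varphi)$ for the set of nonzero values of a quadratic
form $\varphi$, and we put $\lla a\rra=\la1,-a\ra$ and
$\lla a,b\rra=\lla a\rra\otimes\lla b\rra$. We count $\la1\ra$ as a Pfister
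form. We use two elementary properties of a Pfister form $\pi$; see
\cite[Chap.~X, Theorems 1.7, 1.8 and 1.10]{Lam05}.
\begin{itemize}
\item[(P1)] If $\pi$ is isotropic, it is hyperbolic. If $c\in\D(\pi)$, then
$c\pi\simeq\pi$.
\item[(P2)] If $\pi$ is anisotropic and has a Pfister form $\nu$ as a subform,
then $\pi\simeq\nu\otimes\rho_1$ for some Pfister form $\rho_1$.
\end{itemize}

A \emph{similitude} of $(A,\s)$ is an element $f\in A$ whose \emph{multiplier}
$\mu(f)=\s(f)f$ lies in $K^\times$. It is \emph{proper} if its class belongs
to $\PS(A,\s)$. This is automatic unless $\s$ is orthogonal of even degree
$2m$, where it means that $\Nrd(f)=\mu(f)^m$. Let $\G(A,\s)$ and $\G^+(A,\s)$
be the groups of multipliers of all similitudes and of the proper ones. Let
$\Hyp(A,\s)\subseteq K^\times$ be generated by the norm groups of the finite
field extensions of $K$ over which $\s$ is hyperbolic.

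\begin{thm}[{Merkurjev \cite[Theorem 1]{Mer96}}]\label{T:Mer}
We have $\Hyp(A,\s)\subseteq\G^+(A,\s)$ and
$\PS(A,\s)(K)/R\simeq\G^+(A,\s)/K^{\times2}\Hyp(A,\s)$.
\end{thm}

\begin{thm}[{Becher \cite[Theorems 1, 2 and Corollary]{Bec08}}]\label{T:Bec}
If $(A,\s)$ is totally decomposable of even degree and $\ind A\leq2$, then
\[(A,\s)\simeq\Ad(\psi\otimes\rho)\otimes(Q,\tau)\]
for an odd-dimensional quadratic form $\psi$, a Pfister form $\rho$ and a
quaternion algebra with involution $(Q,\tau)$, where $Q$ may be split.
\end{thm}

We also need two textbook facts. For the first, see \cite{Jac40} or
\cite[Chap.~10, \S1]{Scha85}. For the second, see \cite[(13.38)]{KMRT98}.

\begin{prop}[Jacobson]\label{P:Jac}
A hermitian form $g$ over a quadratic field extension of $K$ or over a
$K$-quaternion division algebra, with the canonical involution, is determined
up to isometry by the quadratic form $x\mapsto g(x,x)$ over $K$. It is
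hyperbolic if this quadratic form is.
\end{prop}

\begin{prop}[after Dieudonn\'e]\label{P:Dieu}
Let $\s$ be orthogonal of even degree and discriminant $dK^{\times2}$, and let
$f$ be a similitude. Then $(d,\mu(f))_K$ is split if $f$ is proper, and Brauer
equivalent to $A$ otherwise.
\end{prop}

Let $Q$ be a $K$-quaternion algebra, split or not, with canonical involution
$p\mapsto\bar p$. Hermitian forms on finitely generated right $Q$-modules
satisfy Witt cancellation. Their Witt group is a module over the Witt ring of
$K$, and a form has class zero exactly when it is hyperbolic. The same holds
for skew-hermitian forms. A form $h$ of either kind has an adjoint algebra
with involution $\Ad(h)$, which is hyperbolic if and only if $h$ is. We write
$\G(h)$ for $\G(\Ad(h))$, and similarly for the other groups. For
$c\in K^\times$ we have
\begin{equation}\label{E:G}
c\in\G(h)\iff ch\simeq h\iff\lla c\rra\otimes h\text{ is hyperbolic};
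\end{equation}
see \cite[(6.7) and (12.20)]{KMRT98}. Finally, we put
\[\N(h)=\bigcup\,\{\D\lla d\rra\mid d\in K^\times,\ h_{K(\sqrt d)}
\text{ is hyperbolic}\}\ \subseteq\ \Hyp(h).\]

\section{Pfister multiples}\label{S:Pfister}

Let $Q=(a,b)_K$, with generators $i,j$ such that $i^2=a$, $j^2=b$ and
$ij=-ji$. Let $\theta\in\{1,i\}$. Let $\rho$ be a Pfister form on a $K$-vector
space $U$, and let $\beta$ be the symmetric bilinear form with
$\beta(u,u)=\rho(u)$. We study the form $h=\rho\otimes\la\theta\ra$ on
$V=U\otimes_KQ$, given by
\[h(u\otimes p,u'\otimes p')=\beta(u,u')\,\bar p\,\theta\,p'.\]
We fix $e\in U\subseteq V$ with $\rho(e)=1$, so that $h(e,e)=\theta$.

If $a=s^2$ with $s\in K$, then the idempotent $p=\frac12(1+s^{-1}i)$ commutes
with $\theta$ and satisfies $\bar p=1-p$, so $\la\theta\ra$ is hyperbolic.
Hence $h_{K(\sqrt a)}$ is always hyperbolic, and
$K^{\times2}\subseteq\D\lla a\rra\subseteq\N(h)$.

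Put $L=K[i]$ and $W=U\otimes_KL$, so that $V=W\oplus Wj$. Let $g$ be the
hermitian extension of $\rho$ to $W$. Then $\pi(x)=g(x,x)$ is the Pfister form
$\lla a\rra\otimes\rho$. We have $V=W\otimes_LQ$ and
$h(xp,yp')=\bar p\,\theta\,g(x,y)\,p'$ for $x,y\in W$ and $p,p'\in Q$. Thus
$g$ determines $h$ up to isometry, and $h$ is hyperbolic if $g$ is. For
$\theta=i$, the relations $\bar jij=bi$ and $j\lambda=\bar\lambda j$ for
$\lambda\in L$ give $\la bi\ra\simeq\la i\ra$ and the formula
\begin{equation}\label{E:key}
h(x+yj,\,x+yj)=\bigl(\pi(x)+b\,\pi(y)\bigr)\,i+2\,i\,g(x,y)\,j
\qquad(x,y\in W).
\end{equation}
In particular, this value lies in $Ki$ if and only if $g(x,y)=0$.

\begin{lem}\label{L:iso}
If $h(v,v)=0$ for some nonzero $v\in V$, then $h$ is hyperbolic.
\end{lem}
\begin{proof}
Let $\theta=1$. If $Q$ is split, then every hermitian form over $Q$ is
hyperbolic. Otherwise apply (P1) and Proposition~\ref{P:Jac}, noting that
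$w\mapsto h(w,w)$ is the Pfister form $\rho\otimes\lla a,b\rra$.

Let $\theta=i$. We may assume that $L$ is a field. We may also assume that
$\pi$ is anisotropic, for otherwise $\pi$, $g$ and $h$ are hyperbolic. Write
$v=x+yj$ with $x,y\in W$ and put $c=\pi(y)$. By \eqref{E:key} we have
$g(x,y)=0$ and $\pi(x)=-bc$, and $c\neq0$ because $v\neq0$. So $\pi$ restricts
to $c\lla a,b\rra$ on $yL\oplus xL$. As $c\pi\simeq\pi$, it follows from (P2)
that $\pi\simeq\lla a,b\rra\otimes\rho_1$ for some $\rho_1$. By
Proposition~\ref{P:Jac}, $g$ is isometric to the hermitian extension of
$\lla b\rra\otimes\rho_1$. Therefore
$h\simeq\rho_1\otimes\la i,-bi\ra\simeq\rho_1\otimes\la i,-i\ra$, which is
hyperbolic.
\end{proof}

The next statement is the heart of the proof.

\begin{prop}\label{P:norms}
Assume that $\theta=1$ or $\dim\rho\geq2$. If $v\in V$ and $c\in K^\times$
satisfy $h(v,v)=c\theta$, then $c\in\N(h)\cdot\N(h)$.
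\end{prop}
\begin{proof}
If $h$ is hyperbolic, then $\N(h)=K^\times$. Assume that it is not. Then $L$
is a field, and $h(w,w)\neq0$ for all $w\neq0$, by Lemma~\ref{L:iso}. Whenever
$h(w,w)\in K\theta$, we write $h(w,w)=q(w)\theta$.

Let $S$ be a $K$-subspace of $V$ on which $q$ is everywhere defined, and hence
a quadratic form. We claim that $q(u)/q(w)\in\N(h)$ for all nonzero
$u,w\in S$. If $u\in Kw$, then this quotient is a square. Otherwise the
quadratic polynomial $q(u-Tw)\in K[T]$ has no root in $K$. Adjoin a root $t$.
Its norm is $q(u)/q(w)$, and $h_{K(t)}$ is hyperbolic by Lemma~\ref{L:iso},
applied over $K(t)$ to the vector $u-tw$. This proves the claim.

If $\theta=1$, take $S=V$ to get $c=q(v)/q(e)\in\N(h)$. If $\theta=i$, write
$v=x+yj$ with $x,y\in W$, so that $g(x,y)=0$ by \eqref{E:key}. Choose a
nonzero $z\in W$ with $g(z,y)=0$ and $x\in Kz$: take $z=x$ if $x\neq0$, and
use that $\dim_LW\geq2$ otherwise. By \eqref{E:key}, $q$ is defined on
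$Kz+Kyj$, which contains $v$ and $z$, and on $W$, which contains $z$ and $e$.
Hence
\[c=\frac{q(v)}{q(z)}\cdot\frac{q(z)}{q(e)}\in\N(h)\cdot\N(h).\qedhere\]
\end{proof}

Lemma~\ref{L:iso} also lets us cancel odd-dimensional factors.

\begin{lem}\label{L:odd}
Let $\psi$ be a quadratic form of odd dimension $n$. If $\psi\otimes h$ is
hyperbolic, then so is $h$.
\end{lem}
\begin{proof}
We work in the Witt group and use induction on $n$, for all Pfister forms
$\rho$ at once. The case $n=1$ is clear. Let $\psi=\la a_1,\dots,a_n\ra$ with
$n\geq3$, and let $k\neq l$. Since $\la a_k,a_l\ra\otimes\lla a_ka_l\rra$ is
hyperbolic, the form obtained from $\psi$ by deleting $a_k$ and $a_l$
annihilates $\lla a_ka_l\rra\otimes h$. By induction
$\lla a_ka_l\rra\otimes h=0$, that is, $a_kh=a_lh$. This holds for all $k,l$,
so $\psi\otimes h=0$ gives $n\times h=0$. The form
$2^n\times h=\lla-1\rra^{\otimes n}\otimes h$ contains $n\times h$, so it is
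hyperbolic by Lemma~\ref{L:iso}. As $n$ and $2^n$ are coprime, $h=0$.
\end{proof}

\section{\texorpdfstring{$R$}{R}-triviality}\label{S:main}

An involution on a quaternion algebra is adjoint to $\la1\ra$ if it is
symplectic, and to $\la i\ra$ for a suitable choice of generators if it is
orthogonal \cite[(2.21)]{KMRT98}. The algebras in Theorem~\ref{T:Bec} are thus
of the form $\Ad(\psi\otimes h)$, with $h$ as in Section~\ref{S:Pfister}.

\begin{thm}\label{T:main}
Let $h=\rho\otimes\la\theta\ra$ be as in Section~\ref{S:Pfister} and let
$\psi$ be an odd-dimensional quadratic form. Then
$\G^+(\psi\otimes h)\subseteq\N(h)\cdot\N(h)$.
\end{thm}
\begin{proof}
Let $c\in\G^+(\psi\otimes h)$. If $\theta=i$ and $\dim\rho=1$, then
$\Ad(\psi\otimes h)$ is orthogonal of discriminant
$a^{\dim\psi}K^{\times2}=aK^{\times2}$, so $c\in\D\lla a\rra\subseteq\N(h)$ by
Proposition~\ref{P:Dieu}. In the other cases, \eqref{E:G} and
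Lemma~\ref{L:odd}, applied to $\lla c\rra\otimes h$, give $ch\simeq h$. Hence
$h$ represents $c\theta$, and Proposition~\ref{P:norms} applies.
\end{proof}

\begin{cor}\label{C:main}
If $(A,\s)$ is totally decomposable and $\ind A\leq2$, then $\PS(A,\s)$ is
$R$-trivial.
\end{cor}
\begin{proof}
If $\deg A$ is odd, the group is a special orthogonal group, which is rational
by the Cayley transform. Otherwise write $(A,\s)\simeq\Ad(\psi\otimes h)$ by
Theorem~\ref{T:Bec}. For any field extension $F/K$, Theorem~\ref{T:main} over
$F$ gives $\G^+(A_F,\s_F)\subseteq\Hyp(h_F)\subseteq\Hyp(A_F,\s_F)$. So
$\PS(A,\s)(F)/R$ is trivial, by Theorem~\ref{T:Mer}.
\end{proof}

\begin{rem}
Theorem~\ref{T:main} recovers the factorisation into two norms of
\cite[Theorem 4.1]{AB26}. That statement is formulated for $\G$, and our proof
covers $\G$ too, except when $\theta=i$ and $\dim\rho=1$. In that case one has
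to read $\G^+$: if $Q$ is a division algebra, then $b\in\G(\la i\ra)$, while
$\N(\la i\ra)=\D\lla a\rra$ is a group that does not contain $b$. This has no
effect on \cite[Cor.~4.2]{AB26}.
\end{rem}

\section{Stable rationality}\label{S:rat}

For a hermitian or skew-hermitian form $h'$ over $Q$, let $\bS(h')$ be the
algebraic group of its proper similitudes and $\bI(h')$ the kernel of $\mu$ on
$\bS(h')$. The group $\bI(h')$ is symplectic or special orthogonal, hence
rational by the Cayley transform. By Hilbert's Theorem 90, $\bS(h')$ is
birational to $\PS(h')\times\mathbb G_m$. We keep the notation of
Section~\ref{S:Pfister}.

\begin{prop}\label{P:rat}
The group $\PS(h)$ is rational.
\end{prop}
\begin{proof}
If $\theta=i$ and $\dim\rho=1$, then $\bS(h)$ is the group of units of $L$,
and $\PS(h)$ is open in $\mathbb P^1$. We exclude this case.

Choose a $K$-linear form $\ell$ on $W$ with $\ell(e)=1$. Let $X$ be the
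variety of vectors $v=x+yj$ such that $\ell(x)=1$, $\pi(x)\neq0$ and
$h(v,v)\in\mathbb G_m\theta$. It contains $e$. If $\theta=1$, then $X$ is open
in an affine space. If $\theta=i$, then by \eqref{E:key} it is open in the
vector bundle with fibres $\{y\mid g(x,y)=0\}$ over
$\{x\mid\ell(x)=1,\ \pi(x)\neq0\}$. In both cases $X$ is rational. Every
similitude $f$ satisfies $h(fe,fe)=\mu(f)\theta$, so
$Y=\{f\in\bS(h)\mid fe\in X\}$ maps isomorphically onto an open neighbourhood
of the identity in $\PS(h)$.

Let $F=K(X)$, let $v\in X(F)$ be the generic point, and write
$h(v,v)=c\theta$. By Proposition~\ref{P:norms} and Theorem~\ref{T:Mer}, $h_F$
has a proper similitude $f$ with multiplier $c$. Then $h(fe,fe)=h(v,v)$ is
invertible, so Witt cancellation yields an isometry $u$ of $h_F$ with $ufe=v$.
We can take $u$ proper. Indeed, if it is improper, then $\theta=i$, and $Q_F$
is split by Proposition~\ref{P:Dieu}. The nonzero space $v^\perp$ then has an
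improper isometry, namely a reflection, with which we compose $u$.

The point $uf\in Y(F)$ defines a section $s$ of the map $Y\to X$,
$f'\mapsto f'e$, over a dense open subset $X_0\subseteq X$. The stabiliser of
$e$ in $\bS(h)$ is $\bI(h_1)$, where $h_1$ is the restriction of $h$ to
$e^\perp$. Hence $(w,u')\mapsto s(w)u'$ is an isomorphism from
$X_0\times\bI(h_1)$ onto the preimage of $X_0$ in $Y$. So $Y$ is rational.
\end{proof}

To restore the factor $\psi$, we compare two groups having the same
multipliers. This method is due to Merkurjev \cite{Mer96}; see also
\cite[Remark 2.4]{AB26}.

\begin{thm}
If $(A,\s)$ is totally decomposable and $\ind A\leq2$, then $\PS(A,\s)$ is
stably rational. If moreover $\deg A$ is a power of $2$, then it is rational.
\end{thm}
\begin{proof}
As in Corollary~\ref{C:main}, we may assume that
$(A,\s)=\Ad(\psi\otimes h)$. If $\deg A$ is a power of $2$, then $\dim\psi=1$
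and Proposition~\ref{P:rat} applies. In general, consider
\[P=\{(f,f')\in\bS(h)\times\bS(\psi\otimes h)\mid\mu(f)=\mu(f')\}.\]
The first projection has the section $f\mapsto(f,1\otimes f)$. Thus
$P\simeq\bS(h)\times\bI(\psi\otimes h)$ as a variety, and $P$ is rational by
Proposition~\ref{P:rat}. The second projection is a torsor under $\bI(h)$. It
has a rational section, because over the function field $F$ of
$\bS(\psi\otimes h)$ we have $\G^+((\psi\otimes h)_F)\subseteq\G^+(h_F)$, by
Theorems~\ref{T:main} and \ref{T:Mer}. Therefore $P$ is birational to
$\PS(A,\s)\times\mathbb G_m\times\bI(h)$, and $\PS(A,\s)$ is stably rational.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[AB26]{AB26}
M.~Archita, K.J.~Becher.
Totally decomposable algebras with involution and $R$-triviality.
Preprint, arXiv:2602.10302, version dated 18 August 2026.

\bibitem[Bec08]{Bec08}
K.J.~Becher.
A proof of the Pfister Factor Conjecture.
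\emph{Invent. Math.} 173 (2008), 1--6.

\bibitem[Dej01]{Dej01}
I.~Dejaiffe.
Formes antihermitiennes devenant hyperboliques sur un corps de d\'eploiement.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 332 (2001), 105--108.

\bibitem[Jac40]{Jac40}
N.~Jacobson.
A note on hermitian forms.
\emph{Bull. Amer. Math. Soc.} 46 (1940), 264--268.

\bibitem[KMRT98]{KMRT98}
M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol.
\emph{The Book of Involutions}.
Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Lam05]{Lam05}
T.Y.~Lam.
\emph{Introduction to Quadratic Forms over Fields}.
Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Lew82]{Lew82}
D.W.~Lewis.
New improved exact sequences of Witt groups.
\emph{J. Algebra} 74 (1982), 206--210.

\bibitem[Mer96]{Mer96}
A.S.~Merkurjev.
$R$-equivalence and rationality problem for semisimple adjoint classical
algebraic groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 84 (1996), 189--213.

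\bibitem[Scha85]{Scha85}
W.~Scharlau.
\emph{Quadratic and Hermitian Forms}.
Grundlehren Math. Wiss. 270, Springer, 1985.

\end{thebibliography}

\end{document}
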